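\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\hat{\mathbf p}}
\newcommand{\bk}{\overline{\mathbf k}}
\newcommand{\dx}{\,{\rm d}x}

\begin{document}
\title{\bf\large A short proof of exclusion and coexistence in a
competition model with edge behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two species competing on a chain of patches, with densities
that jump at the interfaces according to their habitat preferences. Liu and
Chen proved that if both strategies are on the same side of the ideal free
strategy, then the closer one excludes the other whenever it does not
diffuse faster. They also proved that strategies on opposite sides allow
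stable coexistence. We give a short proof of their theorem, for any number
of patches. It rests on two elementary observations. At each interface at
least one of the two stationary densities has negative slope, and this is
all that a Riccati comparison of the two species requires. The shape of the
steady states inside the patches never has to be determined.
\end{abstract}

\section{Introduction}
Dispersal can decide a competition between otherwise identical species.
Under pure diffusion in a heterogeneous habitat the slower species wins
\cite{DHMP,Hastings}. When directed movement is allowed, the advantage goes
to strategies that produce an ideal free distribution (IFD), in which the
density matches the resources \cite{CCL}.

In a fragmented habitat, directed movement may be concentrated at the edges
of the patches. Starting from the random walks of Ovaskainen and Cornell
\cite{OC}, Maciel and Lutscher \cite{ML} described such behavior by
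interface conditions that conserve the flux and let the density jump. Zaker
et al.\ \cite{ZKL} analyzed the resulting steady state of one species on two
patches.

For two species the model reads as follows. Let $n\ge2$,
$0=x_0<\cdots<x_n=L$, $\Omega_i=(x_{i-1},x_i)$ and
$\Omega=\bigcup_i\Omega_i$. For $t>0$,
\begin{equation}\label{model}
\begin{cases}
u_t=d u_{xx}+ru\left(1-\dfrac{u+v}{k}\right), & x\in\Omega,\\[8pt]
v_t=\hat d v_{xx}+rv\left(1-\dfrac{u+v}{k}\right), & x\in\Omega,\\[8pt]
u(x_i^+)=p_iu(x_i^-),\quad (du_x)(x_i^+)=(du_x)(x_i^-), & 1\le i<n,\\[2pt]
v(x_i^+)=\hat p_iv(x_i^-),\quad (\hat dv_x)(x_i^+)=(\hat dv_x)(x_i^-),
 & 1\le i<n,\\[2pt]
u_x=v_x=0, & x=0,L.
\end{cases}
\end{equation}
The diffusion rates $d,\hat d$, the growth rate $r$ and the carrying
capacity $k$ take positive constant values $d_i,\hat d_i,r_i,k_i$ on
$\Omega_i$. The numbers $p_i,\hat p_i>0$ encode the edge behavior. Put
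\[
\bp=(p_1,\dots,p_{n-1}),\qquad \bq=(\hat p_1,\dots,\hat p_{n-1}),\qquad
\bk=\left(\frac{k_2}{k_1},\dots,\frac{k_n}{k_{n-1}}\right),
\]
and write $\gg$ for strict inequality in every component. Maciel et al.\
\cite{MCCL} showed, for $n=2$, that $\bk$ is an IFD strategy and is
evolutionarily stable. Liu and Chen \cite[Theorem 3.6]{LC} then treated the
case in which neither species uses $\bk$. For every $n\ge2$ they proved:
\begin{enumerate}
\item[(i)] if $\bq$ lies strictly between $\bp$ and $\bk$ in the order
$\gg$, and $d\ge\hat d$, then $v$ excludes $u$, and likewise with the
species exchanged;
\item[(ii)] if $\bk$ lies strictly between $\bp$ and $\bq$, then there is a
stable positive steady state, whatever the diffusion rates.
\end{enumerate}
The precise statement is Theorem \ref{main} below.

The proof in \cite{LC} shows by induction on $n$ that the single-species
steady state is monotone, and finds the sign of the invasion eigenvalue by
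continuation in the diffusion rates. Its longest part rules out positive
steady states in case (i). There the signs of $u_x$ and $v_x$ are traced
through the habitat by a nested case analysis and a second induction, which
involves auxiliary competition systems on smaller habitats.

We replace these steps by Lemmas \ref{flux} and \ref{riccati} and one test
function. If $\bp,\bq\gg\bk$, the first lemma says that a positive steady
state has $u_x<0$ or $v_x<0$ at each interface. The second says that this
alternative suffices to compare the two species, even if we do not know
which slope is negative. The same two lemmas give both the invasion
criterion and the nonexistence of positive steady states.

Several ingredients come from earlier work. Lemma \ref{riccati} is a version
of Sturm's comparison in Riccati form. Logarithmic derivatives of competing
densities have been used for advective habitats, for example by Lou and Zhou
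\cite{LZ}. Lemma \ref{flux} is related to the sign arguments in
\cite[Lemma 3.3 and Theorem 3.5]{LC}, and for one species its conclusion is
contained in \cite{ZKL} and \cite[Lemma A.2]{LC}. The completion of a square
in Theorem \ref{invasion}(ii) follows \cite{CCL,MCCL,LC}. The passage from
steady states to dynamics is the usual one for monotone systems
\cite{Hess,HSW,LM}. What is new is the one-slope alternative and its use in
the comparison.

Sect.\ 2 contains the two lemmas and the invasion analysis, and Sect.\ 3 the
global dynamics. The appendices supply standard facts about the semiflow.
They use no ordering of $\bp,\bq,\bk$, and are included so that no result of
\cite{LC} is needed.

We use the following notation. Inequalities between functions, including
strict ones, are required on each closed patch $\overline\Omega_i$. Steady
states are nonnegative. We write $Au=du_{xx}$ and $\hat Av=\hat dv_{xx}$,
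acting on piecewise $H^2$ functions that satisfy the respective interface
and boundary conditions. The step functions $P$ and $\hat P$ equal
$P_i=\prod_{j<i}p_j$ and $\hat P_i=\prod_{j<i}\hat p_j$ on $\Omega_i$. Thus
$AP=\hat A\hat P=0$.

\section{Local dynamics and invasion analysis}
Model \eqref{model} has exactly two semi-trivial steady states, $(u^*,0)$
and $(0,v^*)$, with $u^*,v^*>0$ (Appendix \ref{appB}). The growth rate of
$v$ when rare is the principal eigenvalue
\begin{equation}\label{rayleigh}
\lambda_v=\max_{0\ne y\in H^1(0,L)}
\frac{\int_0^L\hat P\,[\,r(1-u^*/k)y^2-\hat d\,y_x^2\,]\dx}
{\int_0^L\hat Py^2\dx}.
\end{equation}
It has an eigenfunction $\phi>0$, with
$\hat A\phi+r(1-u^*/k)\phi=\lambda_v\phi$ (Appendix \ref{appA}). Exchanging
the species defines $\lambda_u$ and its eigenfunction $\psi>0$.

\begin{lemma}\label{flux}
Let $\bp\gg\bk$, and let $(u,v)$ be a steady state with $u>0$. Suppose that
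$v\equiv0$ or $\bq\gg\bk$. Then at each interface at least one of $J=du_x$
and $\hat J=\hat dv_x$ is negative. In particular, $du^*_x<0$ at each
interface.
\end{lemma}

\begin{proof}
Put $S=(u+v)/k$. The functions $J,\hat J$ are continuous on $[0,L]$, vanish
at $0$ and $L$, and satisfy
\begin{equation}\label{J}
J_x=ru(S-1),\qquad \hat J_x=rv(S-1)\qquad\text{in }\Omega.
\end{equation}
By hypothesis, $S$ jumps strictly upward at every interface:
\[
S(x_j^+)=\frac{p_ju(x_j^-)+\hat p_jv(x_j^-)}{k_{j+1}}
>\frac{u(x_j^-)+v(x_j^-)}{k_j}=S(x_j^-).
\]
So $S$ is nondecreasing on any interval where $J,\hat J\ge0$.

Suppose that $J(x_i),\hat J(x_i)\ge0$ at an interface $x_i$. Because of the
jump, $S(x_i^+)>1$ or $S(x_i^-)<1$.

If $S(x_i^+)>1$, let $(x_i,b)$ be the largest interval starting at $x_i$ on
which $S>1$. By \eqref{J}, $J,\hat J\ge0$ there, so $S\ge S(x_i^+)>1$ there.
Since $S$ has no downward jumps, $b=L$. Then \eqref{J} gives
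$J(L)>J(x_i)\ge0$, a contradiction.

If $S(x_i^-)<1$, let $(a,x_i)$ be the largest interval ending at $x_i$ on
which $S<1$. Again $J,\hat J\ge0$ there, so $S\le S(x_i^-)<1$ there and
$a=0$. Then $J(0)>J(x_i)\ge0$, a contradiction.
\end{proof}

\begin{lemma}\label{riccati}
Let $\bp\gg\bq$ and $d\ge\hat d$, and let $m$ be continuous on each closed
patch. Suppose that $U,V>0$ and $\mu,\hat\mu\in\mathbb R$ satisfy
\[
AU+mU=\mu U,\qquad \hat AV+mV=\hat\mu V.
\]
If at each interface at least one of $dU_x$ and $\hat dV_x$ is negative,
then $\hat\mu>\mu$.
\end{lemma}

\begin{proof}
Suppose that $\hat\mu\le\mu$. Put $f=dU_x/U$, $g=\hat dV_x/V$ and $Q=f-g$,
so that $Q(0)=Q(L)=0$. In each patch $f_x=\mu-m-f^2/d$ and
$g_x=\hat\mu-m-g^2/\hat d$. Hence
\begin{equation}\label{inside}
Q_x+\frac{f+g}{d}\,Q=\mu-\hat\mu+\left(\frac1{\hat d}-\frac1d\right)g^2\ge0.
\end{equation}
By an integrating factor, each of the inequalities $Q\ge0$ and $Q>0$ passes
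from the left end of a patch to its right end.

At an interface, $f(x_i^+)=f(x_i^-)/p_i$ and $g(x_i^+)=g(x_i^-)/\hat p_i$.
If $Q(x_i^-)\ge0$, then $g(x_i^-)$ is the smaller of $f(x_i^-)$ and
$g(x_i^-)$, so it is negative. Therefore
\begin{equation}\label{across}
Q(x_i^+)=\frac{Q(x_i^-)}{p_i}
+\left(\frac1{p_i}-\frac1{\hat p_i}\right)g(x_i^-)>0.
\end{equation}
Starting from $Q(0)=0$ and moving to the right, we reach $Q(L)>0$, a
contradiction.
\end{proof}

\begin{theorem}\label{invasion}
Let $\bp\gg\bk$. Then $\lambda_v>0$ in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $\bp\gg\bq$ and $d\ge\hat d$;
\item[\rm(ii)] $\bk\gg\bq$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $S=u^*/k$ and $J=du^*_x$. By Lemma \ref{flux}, $J(x_i)<0$ for
$1\le i<n$. In case (i), apply Lemma \ref{riccati} with $m=r(1-S)$,
$(U,\mu)=(u^*,0)$ and $(V,\hat\mu)=(\phi,\lambda_v)$.

In case (ii), take $y\equiv1$ in \eqref{rayleigh}. By \eqref{J} we have
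$r(1-S)=r(1-S)^2-J_x/k$, and so
\[
\lambda_v\int_0^L\hat P\dx\ \ge\ \int_0^L\hat Pr(1-S)^2\dx
+\sum_{i=1}^{n-1}J(x_i)
\left(\frac{\hat P_{i+1}}{k_{i+1}}-\frac{\hat P_i}{k_i}\right)>0,
\]
since both factors in each term of the sum are negative.
\end{proof}

\section{Global dynamics}
Fix $\alpha\in[1/2,1)$ and let $X=D((1-A)^\alpha)\times D((1-\hat A)^\alpha)$.
This includes the phase spaces of \cite{LC}, where $\alpha>3/4$. Model
\eqref{model} generates a semiflow on the set $X_+$ of nonnegative pairs in
$X$ (Appendix \ref{appA}). Stability and convergence refer to the norm of
$X$. A semi-trivial steady state is \emph{globally asymptotically stable} if
it is stable in $X_+$ and attracts every solution in which the corresponding
species is initially present.

We write $(u,v)\preceq(\tilde u,\tilde v)$ if $u\le\tilde u$ and
$v\ge\tilde v$, and use $\prec$ if both inequalities are strict. Order
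intervals are denoted by $[a,b]$. A nonnegative pair
$(u,v)\in D(A)\times D(\hat A)$ is a \emph{super-equilibrium} if
\begin{equation}\label{super}
Au+ru\left(1-\frac{u+v}k\right)\le0\le
\hat Av+rv\left(1-\frac{u+v}k\right),
\end{equation}
and a \emph{sub-equilibrium} if the reverse inequalities hold. It is
\emph{strict} if both inequalities are strict.

\subsection{Nonexistence of positive steady state}
\begin{theorem}\label{none}
If $\bp\gg\bq\gg\bk$ and $d\ge\hat d$, then \eqref{model} has no positive
steady state.
\end{theorem}

\begin{proof}
Let $(u,v)$ be one. By Lemma \ref{flux}, we may apply Lemma \ref{riccati}
with $m=r(1-(u+v)/k)$, $(U,\mu)=(u,0)$ and $(V,\hat\mu)=(v,0)$. It gives
$0>0$.
\end{proof}

\subsection{Main result}
\begin{theorem}[Liu and Chen]\label{main}
The following statements hold for model \eqref{model}.
\begin{enumerate}
\item[\rm(i)] If $d\ge\hat d$, and $\bp\gg\bq\gg\bk$ or $\bk\gg\bq\gg\bp$,
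then $(0,v^*)$ is globally asymptotically stable.
\item[\rm(ii)] If $\hat d\ge d$, and $\bq\gg\bp\gg\bk$ or $\bk\gg\bp\gg\bq$,
then $(u^*,0)$ is globally asymptotically stable.
\item[\rm(iii)] If $\bp\gg\bk\gg\bq$ or $\bq\gg\bk\gg\bp$, then there is a
positive steady state that is stable, and in fact locally asymptotically
stable.
\end{enumerate}
\end{theorem}

\begin{proof}
The reflection $x\mapsto L-x$ replaces the entries of $\bp,\bq,\bk$ by their
reciprocals, listed backwards. It reverses every relation $\gg$ among these
vectors and preserves $d\ge\hat d$. Exchanging the species turns (ii) into
(i). So it suffices to treat the first alternative in (i) and in (iii).

In both cases $\lambda_v>0$, by Theorem \ref{invasion}. Fix $\delta>0$ with
$\delta r(u^*+\phi)/k<\lambda_v$. For $0<\epsilon\le\delta$, the pair
\[
b=\big((1+\delta)u^*,\ \epsilon\phi\big)
\]
is a strict super-equilibrium, because the two expressions in \eqref{super}
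are
\[
-(1+\delta)u^*\,\frac{r(\delta u^*+\epsilon\phi)}k<0
\qquad\text{and}\qquad
\epsilon\phi\left(\lambda_v-\frac{r(\delta u^*+\epsilon\phi)}k\right)>0.
\]

(i) Let $(u,v)$ be a solution with $v(\cdot,0)\not\equiv0$. By Lemmas
\ref{logistic} and \ref{comparison}(ii), there is $t_0>0$ with
$u(\cdot,t_0)\le(1+\delta)u^*$ and $v(\cdot,t_0)>0$. Choose $\epsilon$ small
and $M$ large, so that $M\hat P\ge k$ and both $v(\cdot,t_0)$ and $v^*$ lie
strictly between $\epsilon\phi$ and $M\hat P$. Then $a=(0,M\hat P)$ is a
sub-equilibrium, and
\[
[a,b]=\{(u,v):0\le u\le(1+\delta)u^*,\ \epsilon\phi\le v\le M\hat P\}.
\]
This interval contains the solution at time $t_0$, as well as a neighborhood
of $(0,v^*)$ in $X_+$. By Theorem \ref{none}, it contains no other steady
state. Lemma \ref{squeeze}(ii) shows that $(0,v^*)$ is stable and attracts
the solution.

(iii) Reflecting and then exchanging the species preserves the hypothesis
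$\bp\gg\bk\gg\bq$, so $\lambda_u>0$ as well. After decreasing $\delta$, the
calculation above shows that $a=(\epsilon\psi,(1+\delta)v^*)$ is a strict
sub-equilibrium. For small $\epsilon$ we have $a\preceq b$, and Lemma
\ref{stable} gives the required steady state.
\end{proof}

\section{Discussion}
The two advantages of the winning species enter the proof separately. Slower
diffusion gives \eqref{inside} within the patches, with no condition on the
slopes. Better edge behavior gives \eqref{across} at the interfaces, and
needs only the smaller of the two logarithmic fluxes to be negative. This is
why monotonicity of the densities is unnecessary, and why $n$ patches are no
harder than two.

As in \cite{LC}, each strategy has to deviate from $\bk$ in the same
direction at all interfaces. We do not address mixed deviations, or the
uniqueness of the positive steady state in Theorem \ref{main}(iii).

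\appendix
\section{Set-up and comparison principle}\label{appA}
Write $u=Py$. The conditions defining $D(A)$ say that $y$ and $dPy_x$ are
continuous and that $dPy_x$ vanishes at $0$ and $L$. So $A$ is conjugate to
the regular Sturm--Liouville operator $y\mapsto P^{-1}(dPy_x)_x$ with
Neumann conditions. It is therefore self-adjoint and nonpositive in
$L^2(P^{-1}{\rm d}x)$, with compact resolvent and form domain $PH^1(0,L)$,
and
\begin{equation}\label{green}
\int_0^L\frac{(Au)z}{P}\dx=-\int_0^L\frac{d\,u_xz_x}{P}\dx
\qquad\text{for }u\in D(A),\ z\in PH^1(0,L).
\end{equation}
The same holds for $\hat A$. Hence $X$ embeds compactly in
$E=PC[0,L]\times\hat PC[0,L]$, which carries the supremum norm.

Write \eqref{model} as $w_t=\mathcal Aw+F(w)$, with $w=(u,v)$ and
$\mathcal A=(A,\hat A)$. The map $F:E\to L^2\times L^2$ is Lipschitz on
bounded sets. We use the following facts from \cite[\S\S3.3--3.5]{Henry}.
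Each initial value in $X$ has a unique maximal solution, which depends
continuously on it. For $t>0$, $w_t$ is continuous with values in $X$, so
the solution is classical on each closed patch. A solution bounded in $X$ is
global and has a relatively compact orbit.

If $w^*$ is a steady state, possibly $0$, and $\|w\|_\infty\le R$ on
$[0,t]$, then variation of constants gives
\begin{equation}\label{upgrade}
\|w(t)-w^*\|_X\le e^{-t}\|w(0)-w^*\|_X
+C\int_0^t\frac{e^{-(t-s)/2}}{(t-s)^{\alpha}}\,\|w(s)-w^*\|_\infty\,{\rm d}s,
\end{equation}
with $C=C(R,w^*)$. So boundedness, convergence and stability need only be
checked in the supremum norm.

\begin{lemma}\label{comparison}
\begin{enumerate}
\item[\rm(i)] Solutions starting in $X_+$ stay in $X_+$. Let $w_1$ be such a
solution or a sub-equilibrium, and let $w_2$ be such a solution or a
super-equilibrium. If $w_1\preceq w_2$ at $t=0$, then $w_1\preceq w_2$ for
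$t>0$.
\item[\rm(ii)] Let $z\ge0$ be classical on each closed patch for
$0<t\le t_0$. Suppose that it satisfies the interface and boundary conditions
of $A$, and $z_t-Az+Cz\ge0$ for a constant $C$. Then either $z(\cdot,t_0)>0$,
or $z\equiv0$ for $t\le t_0$. The same holds for $\hat A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Testing the equations with the negative parts $u_-/P$ and $v_-/\hat P$,
and using \eqref{green} and Gronwall's inequality, gives $u,v\ge0$. Now let
$w_j=(u_j,v_j)$, $\xi=u_2-u_1$ and $\eta=v_1-v_2$. Then
\[
\xi_t-A\xi\ge c_1\xi+\frac{ru_1}{k}\,\eta,\qquad
\eta_t-\hat A\eta\ge c_2\eta+\frac{rv_2}{k}\,\xi,
\]
with coefficients bounded on compact time intervals. As $u_1,v_2\ge0$, the
same test shows that $N=\int_0^L(\xi_-^2/P+\eta_-^2/\hat P)\dx$ satisfies
$N'\le CN$. Since $N(0)=0$, we get $N\equiv0$.

(ii) At a zero of $z(\cdot,t_0)$ the flux $dz_x$ vanishes. Indeed, it is
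nonpositive from the left and nonnegative from the right, or else zero by
the boundary condition. By the strong maximum principle and Hopf's lemma
\cite[Chapter 3]{PW}, $z\equiv0$ for $t\le t_0$ on each closed patch
containing this zero. The ends of that patch are again zeros, so the
conclusion spreads to all patches.
\end{proof}

Part (ii) applies also to functions independent of $t$. It shows that each
component of a steady state is positive or identically zero. If $y$ is a
maximizer in \eqref{rayleigh}, then so is $|y|$, and $\phi=\hat P|y|$ is
positive by (ii). If $M>0$ and $0\le h\not\equiv0$ is continuous on each
closed patch, then $(M-A)^{-1}h$ is nonnegative by \eqref{green}, and
positive by (ii).

For large $M$, the pair $(0,M\hat P)$ is a sub-equilibrium and $(MP,0)$ is a
super-equilibrium. By (i) and \eqref{upgrade}, all solutions in $X_+$ are
therefore global, with relatively compact orbits.

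\begin{lemma}\label{squeeze}
\begin{enumerate}
\item[\rm(i)] A solution starting at a sub- or super-equilibrium converges
monotonically to a steady state.
\item[\rm(ii)] Let $a\preceq b$ be a sub- and a super-equilibrium, and
suppose that $[a,b]$ contains exactly one steady state $w^*$. Then $w^*$
attracts every solution that enters $[a,b]$. If $[a,b]$ contains a
neighborhood of $w^*$ in $X_+$, then $w^*$ is also stable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi_t$ be the semiflow. For a sub-equilibrium $a$, comparison gives
$a\preceq\Phi_sa$, and hence $\Phi_ta\preceq\Phi_{t+s}a$. Super-equilibria
are similar. A monotone, relatively compact orbit converges, and its limit
is a steady state. This proves (i).

In (ii), the orbits of $a$ and $b$ stay in $[a,b]$, so both converge to
$w^*$. Since $\Phi_ta\preceq\Phi_tw\preceq\Phi_tb$ for $w\in[a,b]\cap X_+$,
we have $\|\Phi_tw-w^*\|_\infty\to0$ uniformly in such $w$. Together with
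continuous dependence on bounded time intervals, this gives stability.
\end{proof}

\section{Semi-trivial steady state}\label{appB}
\begin{lemma}\label{logistic}
The equation $Au+ru(1-u/k)=0$ has a unique positive solution $u^*$. For each
$\delta>0$, every solution of \eqref{model} in $X_+$ satisfies
$u\le(1+\delta)u^*$ for large $t$. The same holds for the second species.
\end{lemma}

\begin{proof}
For small $\epsilon$ and large $M$, the pair $(\epsilon P,0)$ is a
sub-equilibrium and $(MP,0)$ is a super-equilibrium. Their orbits converge
to steady states $(\underline u,0)$ and $(\overline u,0)$, with
$0<\underline u\le\overline u$. Since $A$ is self-adjoint,
\[
0=\int_0^L\frac{\underline uA\overline u-\overline uA\underline u}{P}\dx
=\int_0^L\frac{r\,\underline u\,\overline u\,(\overline u-\underline u)}{kP}\dx,
\]
so $\underline u=\overline u$. Any two positive solutions lie between
$\epsilon P$ and $MP$ for suitable $\epsilon$ and $M$. By comparison, both
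equal this common limit. The last bound follows by comparison with the orbit
of $(MP,0)$.
\end{proof}

\section{Existence of a stable steady state}\label{appC}
The next lemma is a form of a known result on monotone systems; see
\cite{DH,Hess} for stability and \cite{JY} for asymptotic stability of
analytic systems. We give a proof for completeness. It uses the
Krein--Rutman theorem \cite[Theorem 19.3]{Deimling}: if a compact linear
operator maps the nonzero elements of a solid cone into its interior, then
its spectral radius is a positive, algebraically simple eigenvalue with an
interior eigenvector, and all other eigenvalues are smaller in modulus.

\begin{lemma}\label{stable}
Let $a\preceq b$ be a strict sub- and a strict super-equilibrium, both
piecewise $C^2$ with positive components. Then $[a,b]$ contains a locally
asymptotically stable steady state.
\end{lemma}

\begin{proof}
Define $T:E\to E$ by $Tw=(M-\mathcal A)^{-1}(Mw+F(w))$. This is a compact
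quadratic map, and its fixed points in $[a,b]$ are the steady states there.
For large $M$ and $w\in[a,b]$, the matrix $M+F'(w)$ has positive diagonal
and negative off-diagonal entries. Hence $T'(w)h\succ0$ whenever
$0\ne h\succeq0$, and $T$ is strongly increasing on $[a,b]$. Also
$a\prec Ta$ and $Tb\prec b$, so fixed points in $[a,b]$ are interior. Finally,
\[
\mathcal A\,Tw+F(Tw)=(M+F)(Tw)-(M+F)(w).
\]
So for $w\in[a,b]$, the pair $Tw$ is a sub-equilibrium if $w\preceq Tw$, and
a super-equilibrium if $w\succeq Tw$.

Call $z\in[a,b]$ \emph{rising} if $z\prec Tz$. The iterates $T^jz$ then
increase strictly to a fixed point. Let $G$ be the set of all these limits.
It is nonempty and relatively compact. Choose a fixed point
$w^*\in\overline G$ that maximizes $\int_0^L(u-v)\dx$ over $\overline G$.
Then no $z\succeq w^*$ is rising.

Let $\rho$ be the spectral radius of $T'(w^*)$, with eigenvector $h\succ0$.
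We have $\rho\le1$, since otherwise $w^*+sh$ would be rising for small $s>0$.
So $I-T'(w^*)$ is invertible on the invariant complement of $h$. Solving the
component of $Tw=w$ in that complement by the analytic implicit function
theorem, we obtain an analytic curve $w(s)$ and an analytic real function
$\beta$ with
\[
w(s)=w^*+sh+O(s^2),\qquad Tw(s)=w(s)+\beta(s)h .
\]
For small $|s|$ the curve is strongly increasing, and it contains all fixed
points near $w^*$. Since $w(s)$ is not rising for $s>0$, we have
$\beta(s)\le0$ there.

Suppose that $\beta\equiv0$. As $w^*\in\overline G$, some $w(s_0)$ equals
$\lim T^jz$ with $z$ rising. Then $z\prec w(s_0)$, so $z\preceq w(s)$ for
some $s<s_0$. Since $w(s)$ is a fixed point, iteration gives
$w(s_0)\preceq w(s)$, which is false.

Thus $0$ is an isolated zero of $\beta$, and $w^*$ is an isolated fixed
point. It therefore belongs to $G$, say $w^*=\lim T^jz$ with $z$ rising. For
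large $j$ and small $s>0$, we have $T^jz\prec w^*\prec Tw(s)$. These bounds
are a sub- and a super-equilibrium, and they enclose no other steady state.
Lemma \ref{squeeze}(ii) completes the proof.
\end{proof}

\end{document}
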